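\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\bfa}{\mathbf{a}}
\nc{\bfi}{\mathbf{i}}
\nc{\clA}{\mathcal{A}}
\nc{\clB}{\mathcal{B}}
\nc{\clO}{\mathcal{O}}
\nc{\clK}{\mathcal{K}}
\nc{\g}{\mathfrak{g}}
\nc{\fra}{\mathfrak{a}}
\nc{\frb}{\mathfrak{b}}
\nc{\frh}{\mathfrak{h}}
\nc{\frm}{\mathfrak{m}}
\nc{\frn}{\mathfrak{n}}
\nc{\frt}{\mathfrak{t}}
\nc{\GT}{\on{GT}}
\nc{\APt}{\widetilde{\on{AP}}}
\nc{\wt}{\on{wt}}
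\nc{\hgt}{\on{ht}}
\nc{\str}{\on{string}}
\nc{\val}{\on{val}}
\nc{\vol}{\on{vol}}
\nc{\Ad}{\on{Ad}}
\nc{\inv}{^{-1}}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\nc{\lm}{\lambda}
\nc{\om}{\omega}
\nc{\vep}{\varepsilon}
\nc{\eps}{\epsilon}
\nc{\Etil}{\widetilde{E}}
\nc{\Ab}{\overline{A}}
\nc{\Fb}{\overline{F}}
\nc{\Lh}{\widehat{L}}
\nc{\Zh}{\widehat{Z}}

\title{Alcove paths, Bruhat chains and string data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe and Yamamura described the crystal isomorphism from the alcove path model of type $A$ to the Gelfand-Tsetlin patterns in terms of root multiplicities. For a general alcove path, their formula applies only after a sequence of Yang-Baxter moves. We give a closed formula for the string data of an admissible subset, valid for every finite root system, every reduced alcove path and every reduced word. We also give a formula that recovers the admissible subset from the crystal element. In type $A$, this describes the isomorphism with the Gelfand-Tsetlin patterns in both directions, with no Yang-Baxter moves.
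\end{abstract}

\maketitle

\section{Introduction}
The alcove path model of Lenart and Postnikov \cite{LP07}, \cite{LP08} realizes the highest weight crystal $\clB(\lm)$ of a complex semisimple Lie algebra uniformly in all types. It depends on a choice, namely a reduced path of alcoves from the fundamental alcove $A_\circ$ to $A_\circ-\lm$. The elements of the crystal are the admissible subsets, which record where this path is folded. Different choices are related by the Yang-Baxter moves of Lenart \cite{L07}.

Watanabe and Yamamura \cite{WY21} prolonged the path so that it ends at $w_\circ A_\circ-\lm$, where $w_\circ$ is the longest element of the Weyl group $W$. Let $\Pi=(A_0,\ldots,A_u)$ be such a path, and let $\beta_j$ be the positive root orthogonal to the wall between $A_{j-1}$ and $A_j$. Every admissible subset $J=\{j_1<\cdots<j_N\}$ now has $N=\ell(w_\circ)$ elements, and carries two pieces of data. One is a maximal chain $e=w_0<\cdots<w_N=w_\circ$ in the Bruhat order, where $w_k=s_{\beta_{j_1}}\cdots s_{\beta_{j_k}}$; we write $w_k=s_{\gamma_k}w_{k-1}$ with $\gamma_k$ a positive root. The other is the list of multiplicities
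$$
m_k=\sharp\{j>j_k\mid\beta_j=\beta_{j_k}\},\qquad 1\le k\le N.
$$

The main theorem of \cite{WY21} concerns type $A_{n-1}$. It states that Yang-Baxter moves take $J$ to an admissible subset of a special form, in which every positive root $\eps_i-\eps_j$ occurs once, with a multiplicity $N_{i,j}$, and that the Gelfand-Tsetlin pattern of $J$ is then $(\lm_i-N_{i,j})$. For one particular path no moves are needed. For other paths, the chain and the multiplicities change under the moves, and the theorem does not express the pattern in terms of those of $J$.

Our aim is to remove the Yang-Baxter moves and the restriction to type $A$, and to invert the resulting map. For a dominant coweight $\om$, let $v_\om$ be a highest weight vector of the corresponding irreducible module of the Langlands dual Lie algebra. For $\xi\in W\om$, put
$$
D_\xi(J):=\min\sum_{k=1}^N\frac{(\gamma_k,\xi_{k-1}+\xi_k)}{2}\,m_k,
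$$
the minimum being taken over the sequences $\xi_0=\om$, $\xi_k=\xi_{k-1}-a_k\gamma_k^\vee$ with $\xi_N=\xi$ and $f_{\gamma_N}^{a_N}\cdots f_{\gamma_1}^{a_1}v_\om\ne0$. For $b\in\clB(\lm)$ and a reduced expression $w=s_{i_k}\cdots s_{i_1}$, put $\kappa_w(b):=x_1\alpha_{i_1}+\cdots+x_k\alpha_{i_k}$, where $x_1,x_2,\ldots$ are the coordinates of $b$ under the Kashiwara embedding attached to $(i_1,i_2,\ldots)$. We prove the following (Theorems \ref{main} and \ref{typeA}).

\begin{thm}
Let the finite root system, the dominant weight $\lm$, and the reduced alcove path $\Pi$ from $A_\circ$ to $w_\circ A_\circ-\lm$ be arbitrary. Let $J$ be an admissible subset, and $b$ its image in $\clB(\lm)$.
\begin{enumerate}
\item For every reduced word $(i_1,\ldots,i_N)$, the $k$-th entry of the string datum of $b$ is
$$
D_{s_{i_1}\cdots s_{i_{k-1}}\varpi_{i_k}^\vee}(J)-D_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}^\vee}(J).
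$$
In type $A_{n-1}$, where the weights of the fundamental modules are subsets of $\{1,\ldots,n\}$, the Gelfand-Tsetlin pattern of $b$ is
$$
a_{i,j}=\lm_i-D_{[n-j+1,\,n-j+i]}(J)+D_{[n-j+2,\,n-j+i]}(J).
$$
\item We have $\kappa_{w_k}(b)=m_1\gamma_1+\cdots+m_k\gamma_k$ for all $k$. In particular, if all $\gamma_k$ are simple, then $(m_1,\ldots,m_N)$ is the image of $b$ under the corresponding Kashiwara embedding.
\item For $x\in A_j+\lm$, the function $w\mapsto(wx+\kappa_w(b),\rho^\vee)$ on $W$ has a unique maximizer $w(j)$, which does not depend on $x$. We have $J=\{j\mid w(j-1)\ne w(j)\}$.
\end{enumerate}
\end{thm}

For the special subsets of \cite{WY21}, each minimum in the type $A$ formula has a single term, and we recover $a_{i,j}=\lm_i-N_{i,j}$ (Corollary \ref{recover}). In general a minimum is unavoidable: already in type $A_2$, the pattern need not be an affine function of the multiplicities, even when the path and the chain are fixed (Example \ref{table}).

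Let us compare the theorem with other earlier work. For particular alcove paths, explicit bijections are known with Lakshmibai-Seshadri paths in all types \cite{LP08}, and with tableau models in types $A$ and $C$ \cite{LL15} and in types $B$ and $D$ \cite{BLS21}. The sequences $(\xi_k)$ above, and the coefficients of the $m_k$, are modeled on the $\bfi$-trails of Berenstein and Zelevinsky \cite{BZ01}. Their formulas relate parametrizations attached to reduced words, which correspond to the chains with all $\gamma_k$ simple. Biane, Bougerol and O'Connell \cite{BBO05} expressed iterated Pitman transforms of a continuous path through the dual group, as an infimum over tuples of times along the whole path. Ehrig \cite{E10} obtained the Mirkovi\'c-Vilonen polytope of an LS gallery by applying root operators to it. Our formula uses no root operators and sees only the $N$ folds. To our knowledge, neither it nor the inverse formula (3) has appeared before, even in type $A$.

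The proof borrows several ideas. Products of root subgroups along a gallery, and the count of their dimension, are due to Gaussent and Littelmann \cite{GL05}. Propositions \ref{recJ} and \ref{recK} are linear counterparts of results of Baumann and Gaussent \cite{BG08} on crystal operators and Mirkovi\'c-Vilonen cycles. Valuations of minors are used as in Kamnitzer \cite{Ka10}, and Subsection \ref{secinverse} uses a form of the twist and the Chamber Ansatz of \cite{BZ97}. The main new step is Proposition \ref{folds}: in the product along the gallery, every factor except those at the folds may be discarded. It rests on a Jacobian computation along a Bruhat chain, suggested by the valuations that Chiriv\`i, Fang and Littelmann \cite{CFL24} attach to such chains.

Section 2 fixes notation for chains and crystals, and Section 3 recalls the extended alcove path model. The general theorem is stated and proved in Section 4. Section 5 works out type $A$.

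\section{Crystals}
This section collects the facts on root systems and crystals that we use. General references are \cite{BB05} and \cite{BS17}.

\subsection{Finite root systems and weighted chains}
Let $\Phi$ be a finite reduced crystallographic root system spanning a Euclidean space $E$, with positive roots $\Phi^+$, simple roots $\alpha_i$ ($i\in I$), and Weyl group $W$. Put $N:=|\Phi^+|$. We write $\varpi_i^\vee\in E$ for the fundamental coweights, $P_+^\vee$ for the monoid they generate, and $\rho^\vee$ for their sum, which is half the sum of the positive coroots. Put $\hgt(x):=(x,\rho^\vee)$ for $x\in E$. A reduced word always means a reduced word for $w_\circ$.

The reflection in $H_{\alpha,l}:=\{x\mid(x,\alpha^\vee)=l\}$ is denoted by $s_{\alpha,l}$. For $\alpha\in\Phi^+$, a point $x$ is \emph{above} $H_{\alpha,l}$ if $(x,\alpha^\vee)>l$.

\begin{defi}
A \emph{weighted chain} $C$ consists of a maximal chain $e=w_0<\cdots<w_N=w_\circ$ in the Bruhat order and integers $m_1,\ldots,m_N$, called multiplicities. Define $\gamma_k,\delta_k\in\Phi^+$ by $w_k=s_{\gamma_k}w_{k-1}=w_{k-1}s_{\delta_k}$, so that $\gamma_k=w_{k-1}\delta_k$. Put
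$$
\nu_k:=\sum_{r\le k}m_r\gamma_r,\qquad
\sigma_k:=m_k+\sum_{r>k}m_r(\gamma_r,\gamma_k^\vee),\qquad
R_k(x):=w_kx+\nu_k-\nu_N.
$$
\end{defi}

\begin{lem}\label{chain}
For a weighted chain, the following hold.
\begin{enumerate}
\item $(R_{k-1}(x),\gamma_k^\vee)+\sigma_k=(x,\delta_k^\vee)-m_k$, and $R_k=s_{\gamma_k,-\sigma_k}R_{k-1}$.
\item $\sum_k\hgt(\delta_k)\gamma_k^\vee=2\rho^\vee$, and $\sum_k\hgt(\delta_k)\sigma_k=\hgt(\nu_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity in (1) follows from $(\nu_N-\nu_{k-1},\gamma_k^\vee)=m_k+\sigma_k$. It gives $s_{\gamma_k,-\sigma_k}R_{k-1}(x)=R_{k-1}(x)-((x,\delta_k^\vee)-m_k)\gamma_k=R_k(x)$.

Since $(\gamma_k,w_{k-1}\rho^\vee)=\hgt(\delta_k)$, we have $\hgt(\delta_k)\gamma_k^\vee=w_{k-1}\rho^\vee-w_k\rho^\vee$. Summing gives the first identity in (2). It also shows that the coefficient of $m_r$ in $\sum_k\hgt(\delta_k)\sigma_k$ is $\hgt(\delta_r)+(\gamma_r,\rho^\vee-w_{r-1}\rho^\vee)=\hgt(\gamma_r)$.
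\end{proof}

\subsection{String data and Kashiwara embeddings}
Fix a dominant integral weight $\lm$ for the rest of the paper. Write $\Etil_p^{\max}b:=\Etil_p^{\vep_p(b)}b$. For a reduced word $\bfi=(i_1,\ldots,i_N)$, the string datum $\str_\bfi(b)$ has $k$-th entry $\vep_{i_k}(\Etil_{i_{k-1}}^{\max}\cdots\Etil_{i_1}^{\max}b)$. It determines $b\in\clB(\lm)$.

We embed $\clB(\lm)$ in $\clB(\infty)$ by the map that preserves the highest weight element and commutes with all $\Etil_p$. Let $*$ be the Kashiwara involution of $\clB(\infty)$. The map $b\mapsto\str_\bfi(b^*)$ is the \emph{Kashiwara embedding} attached to $\bfi$.

\begin{defi}
For $b\in\clB(\lm)$, let $C_\bfi(b)$ be the weighted chain with $w_k=s_{i_k}\cdots s_{i_1}$ and $(m_1,\ldots,m_N)=\str_\bfi(b^*)$. Thus $\gamma_k=\alpha_{i_k}$. For $w\in W$, choose $\bfi$ with $w=s_{i_k}\cdots s_{i_1}$, $k=\ell(w)$, and let $\kappa_w(b)$ be the element $\nu_k$ of $C_\bfi(b)$.
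\end{defi}

It is known that $\kappa_w(b)$ is independent of $\bfi$; this will also follow from \eqref{Kkappa}.

\begin{prop}[{\cite[Theorem 2.2.1]{K93}, \cite[Section 2]{NZ97}}]\label{NZ}
Let $b\in\clB(\lm)$ and $p\in I$. In terms of $C_\bfi(b)$, we have
$$
\wt(b)=\lm-\nu_N,\qquad\vep_p(b)=\max(\{0\}\cup\{\sigma_k\mid i_k=p\}).
$$
If $\vep_p(b)>0$, then $C_\bfi(\Etil_pb)$ is obtained by subtracting $1$ from $m_k$, where $k$ is the largest index with $i_k=p$ and $\sigma_k=\vep_p(b)$.
\end{prop}

\subsection{Gelfand-Tsetlin patterns}
In type $A_{n-1}$, the positive roots are $\eps_i-\eps_j$ with $i<j$, and $\lm$ is a partition $(\lm_1,\ldots,\lm_n)$ with $\lm_n=0$. We index patterns as in \cite{WY21}: $\GT(\lm)$ is the set of integer arrays $(a_{i,j})_{1\le i\le j\le n}$ with $a_{i,i}=\lm_i$ and $a_{i+1,j}\le a_{i,j}\le a_{i,j-1}$ for $i<j$. Such an array encodes the semistandard tableau whose entries $\le l$ fill the shape $(a_{r,r+n-l})_{1\le r\le l}$. The crystal structure on tableaux then identifies $\GT(\lm)$ with $\clB(\lm)$. We put
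$$
\bfi_A:=(1;\ 2,1;\ \ldots;\ n-1,\ldots,1).
$$

\section{Extended alcove path model}
Here we restate the model of \cite[Section 4.1]{WY21} in the language of weighted chains.

\subsection{Admissible subsets}
Let $A_\circ:=\{x\mid0<(x,\alpha^\vee)<1\text{ for all }\alpha\in\Phi^+\}$, and let $\APt(\lm)$ be the set of reduced alcove paths from $A_\circ$ to $w_\circ A_\circ-\lm$. Fix $\Pi=(A_0,\ldots,A_u)\in\APt(\lm)$. Let $F_j\subset H_{\beta_j,l_j}$, $\beta_j\in\Phi^+$, be the common facet of $A_{j-1}$ and $A_j$; facets are taken relatively open. The path crosses exactly the hyperplanes $H_{\beta,l}$ with $\beta\in\Phi^+$ and $-(\lm,\beta^\vee)\le l\le0$, each once and from above. Hence
\begin{equation}\label{length}
u=2\hgt(\lm)+N,\qquad\sharp\{j'>j\mid\beta_{j'}=\beta_j\}=l_j+(\lm,\beta_j^\vee).
\end{equation}

\begin{defi}
A subset $J=\{j_1<\cdots<j_N\}$ of $\{1,\ldots,u\}$ is \emph{admissible} if the elements $w_k:=s_{\beta_{j_1}}\cdots s_{\beta_{j_k}}$ form a maximal chain in the Bruhat order. We write $\clA(\Pi)$ for the set of these subsets. The weighted chain $C(J)$ consists of this chain and the multiplicities $m_k:=\sharp\{j>j_k\mid\beta_j=\beta_{j_k}\}$. We also put $k(j):=|J\cap\{1,\ldots,j\}|$.
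\end{defi}

Thus $\delta_k=\beta_{j_k}$ and $F_{j_k}+\lm\subset H_{\delta_k,m_k}$.

\begin{ex}\label{running}
In type $A_2$ with $\lm=(2,1,0)$, write $\theta=\alpha_1+\alpha_2$. There is a path with
$$
(\beta_1,\ldots,\beta_7)=(\alpha_1,\theta,\alpha_2,\theta,\alpha_1,\theta,\alpha_2).
$$
The subset $J=\{1,3,5\}$ is admissible, with $(\delta_k)=(\alpha_1,\alpha_2,\alpha_1)$, $(\gamma_k)=(\alpha_1,\theta,\alpha_2)$ and $(m_k)=(1,1,0)$. Note that $\theta$ does not occur among the $\delta_k$.
\end{ex}

\begin{rem}\label{ordinary}
Every reduced alcove path from $A_\circ$ to $A_\circ-\lm$ is an initial segment of some $\Pi\in\APt(\lm)$. Intersecting with that segment is a crystal isomorphism from $\clA(\Pi)$ to the original model of Lenart and Postnikov, and the discarded indices have multiplicity $0$ \cite[4.1.6--4.1.8]{WY21}. So our results cover the original model too.
\end{rem}

\subsection{Galleries and crystal structure}
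Let $J\in\clA(\Pi)$. Its folded gallery has $j$-th alcove $s_{\beta_{j_1},l_{j_1}}\cdots s_{\beta_{j_k},l_{j_k}}(A_j)$, where $k=k(j)$, and $-\wt(J)$ is the image of $-\lm$ under the product of all $N$ reflections. By \eqref{length},
$$
s_{\beta_{j_1},l_{j_1}}\cdots s_{\beta_{j_k},l_{j_k}}(x-\lm)=w_kx+\nu_k-\lm.
$$
In particular $\wt(J)=\lm-\nu_N$. We work with the translate of the folded gallery by $\wt(J)$, whose alcoves and facets are
$$
\Ab_j:=R_{k(j)}(A_j+\lm),\qquad\Fb_j:=R_{k(j)}(F_j+\lm).
$$
It runs from $\Ab_0=A_\circ+\wt(J)$ to $\Ab_u=A_\circ$. By Lemma \ref{chain} (1), $\Fb_{j_k}\subset H_{\gamma_k,-\sigma_k}$.

The hyperplane containing $\Fb_j$ is orthogonal to $w_{k(j-1)}\beta_j$, and $\Ab_{j-1}$ is above it exactly when this root is positive. This is the case for $j\in J$; such a step is a \emph{fold}, and has $\Ab_{j-1}=\Ab_j$. A step $j\notin J$ crosses the hyperplane. We call it a \emph{descent} if it crosses from above, and an \emph{ascent} otherwise. We call $j$ a \emph{$p$-step of level $l$} if $\Fb_j\subset H_{\alpha_p,l}$.

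\begin{theo}[{\cite[Corollaries 4.1.14 and 4.1.15]{WY21}}]\label{WY}
The set $\clA(\Pi)$ is a crystal isomorphic to $\clB(\lm)$. For $J\in\clA(\Pi)$ and $p\in I$, the number $-\vep_p(J)$ is the minimum of $0$ and the levels of the $p$-steps. If $\vep_p(J)>0$, then $\Etil_pJ=(J\setminus\{j_-\})\sqcup\{j_+\}$, where $j_-$ is the last $p$-step of level $-\vep_p(J)$ belonging to $J$, and $j_+$ is the first $p$-step after $j_-$.
\end{theo}

\begin{lem}\label{shape}
Suppose that $\vep:=\vep_p(J)>0$, and let $\Fb'_j$ be the facets attached to $\Etil_pJ$.
\begin{enumerate}
\item The function $(\cdot,\alpha_p^\vee)$ is $\ge-\vep$ on every $\Fb_j$. It lies strictly between $-\vep$ and $1-\vep$ on $\Fb_j$ for $j_-<j<j_+$, equals $1-\vep$ on $\Fb_{j_+}$, and is $\ge1-\vep$ on $\Fb_j$ for $j\ge j_+$.
\item $\Fb'_j$ equals $\Fb_j+\alpha_p$ for $j\le j_-$, equals $s_{\alpha_p,1-\vep}\Fb_j$ for $j_-\le j\le j_+$, and equals $\Fb_j$ for $j\ge j_+$.
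\end{enumerate}
\end{lem}

\begin{proof}
We first show that if $j$ is a descent and a $p$-step of level $l$, then there is a later $p$-step of level $l-1$. We have $w_{k(j)}\inv\alpha_p=\beta_j>0$ and $w_N\inv\alpha_p<0$. Let $r>k(j)$ be minimal with $w_r\inv\alpha_p<0$. The lifting property \cite[Proposition 2.2.7]{BB05} gives $w_r=s_pw_{r-1}$, so $j_r$ is a $p$-step. The first $p$-step $j'$ after $j$ thus satisfies $j'\le j_r$, whence $w_{k(j'-1)}\inv\alpha_p>0$. So $\Ab_{j'-1}$ is above $\Fb_{j'}$. Since this alcove lies between $H_{\alpha_p,l-1}$ and $H_{\alpha_p,l}$, the level of $j'$ is $l-1$.

As $(\wt(J),\alpha_p^\vee)\ge-\vep$, the alcove $\Ab_0$ is above $H_{\alpha_p,-\vep}$. There is no $p$-step of level $-\vep-1$, so all $\Ab_j$ are above this hyperplane. Hence every $p$-step of level $-\vep$ is a fold, and $j_-$ is the last of them. It follows that $j_+$ is an ascent of level $1-\vep$, and that no later descent crosses $H_{\alpha_p,1-\vep}$. This proves (1).

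Adding an index to $J$, or removing one, reflects the rest of the folded gallery in the hyperplane of that step. Before renormalizing, $\Etil_p$ therefore acts on the three ranges in (2) by the identity, by $s_{\alpha_p,-\vep}$, and by $s_{\alpha_p,-\vep}s_{\alpha_p,1-\vep}$, which is the translation by $-\alpha_p$. Translating everything by $\alpha_p$ gives (2).
\end{proof}

\section{Trails along Bruhat chains}
\subsection{Trails}
Let $G^\vee$ be the simply connected complex semisimple group with root system $\Phi^\vee$, and $\g^\vee=\frn^-\oplus\frh\oplus\frn^+$ its Lie algebra. Let $T^\vee$, $U^\pm$ and $B^\pm$ be the corresponding torus, unipotent and Borel subgroups. For $\alpha\in\Phi$, choose root vectors $e_\alpha=f_{-\alpha}$ of weight $\alpha^\vee$ such that $[e_\alpha,f_\alpha]$ acts on vectors of weight $\xi$ by $(\alpha,\xi)$. We abbreviate $e_p:=e_{\alpha_p}$ and $f_p:=f_{\alpha_p}$. For $\om\in P_+^\vee$, let $V(\om)$ be the irreducible module of highest weight $\om$. For $\xi\in W\om$, let $v_\xi$ span its $\xi$-weight space.

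\begin{defi}
Let $C$ be a weighted chain, $\om\in P_+^\vee$ and $\xi\in W\om$. A \emph{trail} to $\xi$ is a sequence $\om=\xi_0,\xi_1,\ldots,\xi_N=\xi$ such that $\xi_{k-1}-\xi_k=a_k\gamma_k^\vee$ with $a_k\in\Z_{\ge0}$, and $f_{\gamma_N}^{a_N}\cdots f_{\gamma_1}^{a_1}v_\om\ne0$. Its \emph{cost} is
$$
\sum_{k=1}^N\frac{(\gamma_k,\xi_{k-1}+\xi_k)}{2}\,m_k.
$$
Let $D_\xi(C)$ be the least cost of a trail to $\xi$, or $\infty$ if there is none. Put $D_\xi(J):=D_\xi(C(J))$.
\end{defi}

The main theorem reads as follows.

\begin{theo}\label{main}
Let $\Pi\in\APt(\lm)$ and $J\in\clA(\Pi)$. Let $b\in\clB(\lm)$ correspond to $J$, and let $w_k,\gamma_k,m_k$ be those of $C(J)$.
\begin{enumerate}
\item For every reduced word $\bfi$, every $0\le k\le N$ and every $\om\in P_+^\vee$,
$$
\bigl(\lm-\wt(\Etil_{i_k}^{\max}\cdots\Etil_{i_1}^{\max}b),\om\bigr)=D_{s_{i_1}\cdots s_{i_k}\om}(J).
$$
Hence the $k$-th entry of $\str_\bfi(b)$ is $D_{s_{i_1}\cdots s_{i_{k-1}}\varpi_{i_k}^\vee}(J)-D_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}^\vee}(J)$.
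\item We have $\kappa_{w_k}(b)=m_1\gamma_1+\cdots+m_k\gamma_k$ for $0\le k\le N$. Hence, if $\gamma_k=\alpha_{i_k}$ for all $k$, then $(m_1,\ldots,m_N)=\str_\bfi(b^*)$.
\item Let $0\le j\le u$, $k=k(j)$, $x\in A_j+\lm$ and $\om\in P_+^\vee$. Then
$$
(wx+\kappa_w(b),\om)\le(w_kx+\kappa_{w_k}(b),\om)\qquad\text{for all }w\in W,
$$
with equality if and only if $w\inv\om=w_k\inv\om$. Hence $w_{k(j)}$ is the unique maximizer of $w\mapsto\hgt(wx+\kappa_w(b))$, and $J$ is the set of steps at which the maximizer changes.
\end{enumerate}
\end{theo}

\begin{rem}
In types $B$, $C$ and $D$, Littelmann \cite{Li98} converts the string data for suitable reduced words into generalized Gelfand-Tsetlin patterns by explicit changes of variables. Composing them with (1) gives these patterns for every alcove path.
\end{rem}

The plan of the proof is this. To a weighted chain $C$ we attach a $\C[[t]]$-module $L(C)$ that records the costs of all trails. We show that $L(C(J))$ equals a module built from all the facets of the gallery, on which the effect of $\Etil_p$ is easy to follow. We deduce that $L(C(J))=L(C_\bfi(b))$ for every $\bfi$. Item (1) is read off from the extremal weight spaces of this module, and items (2) and (3) from the valuation it defines on the function field of $U^-$.

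\subsection{Lattices}\label{seclattice}
Let $\clO=\C[[t]]$ and $\clK=\C((t))$, with valuation $\val$. Let $V$ be a finite-dimensional $G^\vee$-module. For $v\in\clK\otimes V$, let $\val(v)$ be the least exponent of $t$ in $v$, and $[v]_\xi$ the component of $v$ of weight $\xi$. For $x\in E$, put
$$
\deg_x(v):=\min_\xi\bigl(\val[v]_\xi+(x,\xi)\bigr).
$$
We say that $n\in G^\vee(\clK)$ \emph{lifts} an affine map $R:x\mapsto wx+\nu$ if, for every $V$, it sends each vector $v$ of weight $\xi$ to a vector of weight $w\xi$ and valuation $\val(v)-(\nu,w\xi)$. Then $\deg_{R(x)}(nv)=\deg_x(v)$ for all $v$, and products of lifts are lifts of products. For $z\in\clK^\times$, put
$$
n_\alpha(z):=\exp(zf_\alpha)\exp(-z\inv e_\alpha)\exp(zf_\alpha).
$$
A computation in $\mathrm{SL}_2$ shows that $n_\alpha(z)v=z^{(\alpha,\xi)}n_\alpha(1)v$ for $v$ of weight $\xi$, and that $\Ad(n_\alpha(z))e_\alpha=-z^2f_\alpha$. Thus $n_\alpha(z)$ lifts $s_{\alpha,\val z}$.

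The elements of $\clK\otimes\g^\vee$ with $\deg_x\ge0$ form a Lie algebra over $\clO$. Its intersection with $\clK\otimes\frn^-$ is
$$
\frn(x):=\bigoplus_{\alpha\in\Phi^+}t^{\lceil(x,\alpha^\vee)\rceil}\clO f_\alpha.
$$
If $F$ is an alcove or a facet, then $\frn(x)$ is the same for all $x\in F$, and we denote it by $\frn(F)$.

An $\clO$-submodule $L\subset\clK\otimes V$ is \emph{graded} if it is the sum of its weight spaces. For an $\clO$-Lie subalgebra $\fra\subset\clK\otimes\g^\vee$, let $\la\fra\ra L$ be the smallest $\fra$-stable submodule containing $L$. We write $\la X\ra L$ when $\fra=\clO X$. All the submodules of $\clK\otimes V(\om)$ considered below are graded.

\begin{lem}\label{commute}
Let $X=t^le_p$. Suppose that either $\fra=\frn(x)$ with $(x,\alpha_p^\vee)\ge-l$, or $\fra=\clO t^{-\sigma}f_q$ with $q\ne p$ or $\sigma\le l$. Then $\la X\ra\la\fra\ra L=\la\fra\ra\la X\ra L$ for every graded $L$.
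\end{lem}

\begin{proof}
Since $\alpha_p$ is simple, $[e_p,\frn^-]\subset\frn^-\oplus\frh$. So the hypothesis gives $[X,\fra]\subset\fra\oplus\clO\frh$, and $\fra\oplus\clO\frh\oplus\clO X$ is a Lie algebra. As $L$ is $\frh$-stable, the Poincar\'e-Birkhoff-Witt theorem shows that both sides equal the module generated by $L$ under this algebra.
\end{proof}

\begin{lem}\label{sl2}
Let $p\in I$ and $\vep\in\Z$. Put
$$
X:=t^{\vep-1}e_p,\qquad Y:=t^{1-\vep}f_p,\qquad\dot s:=n_{\alpha_p}(t^{1-\vep}),\qquad T:=\dot s\,n_{\alpha_p}(t^{-\vep})\inv.
$$
\begin{enumerate}
\item $T$ acts on vectors of weight $\xi$ by $t^{-(\alpha_p,\xi)}$, and lifts the translation by $\alpha_p$.
\item If $L$ is stable under $tX$ and $t\inv Y$, then $TL=\dot sL$.
\item If $L$ is graded and stable under $Y$, then $\la Y\ra\dot sL=\la X\ra L$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the formula for $n_\alpha(z)v$. In (2), $L$ is stable under $n_{\alpha_p}(t^{-\vep})^{\pm1}$. In (3), $\la X\ra L$ is stable under $Y$ by Lemma \ref{commute}, hence under $\dot s^{\pm1}$. Since $\Ad(\dot s)X=-Y$, we get $\la X\ra L=\dot s\la X\ra L=\la Y\ra\dot sL$.
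\end{proof}

\begin{defi}
Fix $\om\in P_+^\vee$. For a weighted chain $C$, define submodules of $\clK\otimes V(\om)$ by
$$
L_0:=t^{(\nu_N,\om)}\clO v_\om,\qquad L_k:=\la t^{-\sigma_k}f_{\gamma_k}\ra L_{k-1},\qquad L(C):=L_N.
$$
When $C=C(J)$, define also
$$
\Lh_0:=L_0,\qquad\Lh_j:=\la\frn(\Fb_j)\ra\Lh_{j-1},\qquad\Lh(J):=\Lh_u.
$$
\end{defi}

The module $L(C)$ is spanned by the vectors $t^{(\nu_N,\om)-\sum_ka_k\sigma_k}f_{\gamma_N}^{a_N}\cdots f_{\gamma_1}^{a_1}v_\om$. With $\xi_k=\om-\sum_{r\le k}a_r\gamma_r^\vee$, the coefficient of $m_k$ in the exponent of $t$ is $(\gamma_k,\xi_{k-1})-a_k=\frac12(\gamma_k,\xi_{k-1}+\xi_k)$. Therefore
\begin{equation}\label{LD}
L(C)\cap\clK v_\xi=t^{D_\xi(C)}\clO v_\xi\qquad(\xi\in W\om).
\end{equation}

\subsection{Reduction to the folds}
Given a maximal chain and $z=(z_1,\ldots,z_N)$, put
$$
g_k(z):=\exp(z_kf_{\gamma_k})\cdots\exp(z_1f_{\gamma_1}),\qquad
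\theta_k(z):=g_N\inv\frac{\partial g_N}{\partial z_k}=\Ad(g_{k-1}\inv)f_{\gamma_k}.
$$
Let $P(z)$ be the determinant of $\theta_1,\ldots,\theta_N$ in the basis $(f_\alpha)_{\alpha\in\Phi^+}$, taken in some fixed order.

\begin{lem}\label{jacobian}
The monomial $\prod_kz_k^{\hgt(\delta_k)-1}$ occurs in $P$. In particular, $g_N:\C^N\to U^-$ is dominant.
\end{lem}

\begin{proof}
For $w\in W$, let $\Omega_w$ be the wedge product of the $f_\alpha$ with $\alpha\in\Phi^+\cap w\Phi^+$. It has degree $N-\ell(w)$ and weight $-\rho^\vee-w\rho^\vee$. Write $w=w_{k-1}$, $w'=w_k$ and $\gamma=\gamma_k$. We claim that
\begin{equation}\label{lead}
f_\gamma\wedge\exp(-z_kf_\gamma)\Omega_{w'}=c\,z_k^{\hgt(\delta_k)-1}\Omega_w+(\text{terms of lower degree in }z_k),\qquad c\ne0.
\end{equation}

Partition $\Phi\setminus\{\pm\gamma\}$ into subsets $S$ whose coroots form a $\gamma^\vee$-string, each ordered in the direction of $\gamma^\vee$. Since $\gamma\in\Phi^+\cap w\Phi^+$, both $S\cap\Phi^+$ and $S\cap w\Phi^+$ are final segments of $S$. Since $s_\gamma S=S$, we have $|S\cap w'\Phi^+|=|S\cap w\Phi^+|$. Hence
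$$
|S\cap\Phi^+\cap w'\Phi^+|\le\min(|S\cap\Phi^+|,|S\cap w\Phi^+|)=|S\cap\Phi^+\cap w\Phi^+|.
$$
Summed over $S$, the two ends give $N-\ell(w')$ and $N-\ell(w)-1$. These are equal, so equality holds for each $S$.

Rescale the $f_\alpha$, $\alpha\in S$, so that $\on{ad}f_\gamma$ sends each to the next and kills the last. Then $f_\gamma$ acts on increasing wedge products of them with nonnegative coefficients, by moving one factor one place forward. Any subset of $S$ can be moved in this way to the final segment of the same size, which is killed by $f_\gamma$. So applying $\exp(-z_kf_\gamma)$ to the wedge product over $S\cap\Phi^+\cap w'\Phi^+$ gives a polynomial whose leading coefficient is a nonzero multiple of the wedge product over $S\cap\Phi^+\cap w\Phi^+$. Multiplying over all $S$ gives \eqref{lead} with some exponent $d$. Comparing weights gives $(d+1)\gamma^\vee=w\rho^\vee-w'\rho^\vee=\hgt(\delta_k)\gamma^\vee$, which proves the claim.

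Now define $P_k\in\C[z_1,\ldots,z_k]$ by $P_k\Omega_e=\theta_1\wedge\cdots\wedge\theta_k\wedge g_k\inv\Omega_{w_k}$. Then $P_0=1$ and $P_N=P$. Applying $g_{k-1}\inv$ to \eqref{lead} shows that the leading term of $P_k$ in $z_k$ is $c\,z_k^{\hgt(\delta_k)-1}P_{k-1}$. The lemma follows by induction on $k$.
\end{proof}

\begin{prop}\label{folds}
For every $J\in\clA(\Pi)$, we have $L(C(J))=\Lh(J)$.
\end{prop}

\begin{proof}
Write $L=L(C(J))$ and $\Lh=\Lh(J)$. Since $t^{-\sigma_k}f_{\gamma_k}\in\frn(\Fb_{j_k})$, we have $L\subset\Lh$. We prove the reverse inclusion by comparing dimensions.

For a free $\clO$-submodule $\fra\subset\clK\otimes\frn^-$ of rank $N$, let $\vol(\fra)$ be minus the valuation of the determinant of a basis of $\fra$ with respect to $(f_\alpha)$. Consider points $z$ with $z_k=c_kt^{-\sigma_k}$, $c_k\in\C$. By Lemma \ref{jacobian}, the coefficient of $t^{-\sum_k(\hgt(\delta_k)-1)\sigma_k}$ in $P(z)$ is a nonzero polynomial in the $c_k$. Fix such a point $z^\circ$ at which this coefficient does not vanish, and put $\frt:=\sum_kt^{-\sigma_k}\clO\,\theta_k(z^\circ)$. By Lemma \ref{chain} (2),
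\begin{equation}\label{lower}
\vol(\frt)\ge\sum_k\hgt(\delta_k)\sigma_k=\hgt(\nu_N).
\end{equation}

Choose $\frb=\frn(x)$ with $x$ so antidominant that $\frb$ contains all $\frn(\Fb_j)$; then it also contains $\frt$. Let $r$ be large enough that $t^r\frb$ lies in $\frt$ and in all $\frn(\Ab_j)$. By the Baker-Campbell-Hausdorff formula, $H:=\exp(\frb)/\exp(t^r\frb)$ is the complex unipotent algebraic group with Lie algebra $\frb/t^r\frb$. Let $Z\subset\Zh$ be the images in $H$ of
$$
\{g_N(z)\mid z_k\in t^{-\sigma_k}\clO\}\quad\text{and}\quad\exp\frn(\Fb_u)\cdots\exp\frn(\Fb_1).
$$
Both are images of complex affine spaces under morphisms, so they are irreducible and constructible. After left translation, the differential at $z^\circ$ of the morphism defining $Z$ has image $\frt/t^r\frb$. By \eqref{lower},
$$
\dim Z\ge\hgt(\nu_N)-\vol(t^r\frb).
$$

Next we bound $\dim\Zh$ from above. Let $\Zh_j$ be the image of $\exp\frn(\Fb_j)\cdots\exp\frn(\Fb_1)\exp\frn(\Ab_0)$. The algebra $\frn(\Fb_j)$ contains $\frn(\Ab_{j-1})$ and $\frn(\Ab_j)$. So $\Zh_u=\Zh$, and $\Zh_j$ is stable under left multiplication by $\exp\frn(\Ab_j)$. If $j$ is an ascent, then $\frn(\Fb_j)=\frn(\Ab_{j-1})$ and $\Zh_j=\Zh_{j-1}$. Otherwise $\frn(\Ab_{j-1})$ has codimension one in the nilpotent Lie algebra $\frn(\Fb_j)$. Then $\exp\frn(\Fb_j)$ is a one-parameter subgroup times $\exp\frn(\Ab_{j-1})$, and $\dim\Zh_j\le\dim\Zh_{j-1}+1$. If $d$ is the number of descents, we obtain
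$$
\dim\Zh\le\vol\frn(\Ab_0)+N+d-\vol(t^r\frb).
$$
We have $\vol\frn(\Ab_0)=-N-2\hgt(\wt J)$ and $\vol\frn(\Ab_u)=-N$. A descent raises $\vol\frn(\Ab_j)$ by one and an ascent lowers it by one. By \eqref{length}, there are $2\hgt(\lm)$ descents and ascents altogether. Hence $d=\hgt(\lm)+\hgt(\wt J)$, and
$$
\dim\Zh\le\hgt(\lm-\wt J)-\vol(t^r\frb)=\hgt(\nu_N)-\vol(t^r\frb).
$$
Therefore $Z$ is dense in $\Zh$.

The $\clO$-module $M:=\la\frb\ra L_0$ is finitely generated and contains $\Lh$, and $H$ acts algebraically on $M/t^rM$. The condition $gL_0\subset L+t^rM$ on $g\in H$ is closed. It holds on $Z$, hence on $\Zh$. A complex subspace is stable under a nilpotent operator $X$ if and only if it is stable under $\exp(cX)$ for all $c\in\C$. So $\Lh$ is spanned by $\exp\frn(\Fb_u)\cdots\exp\frn(\Fb_1)L_0$, and we conclude that $\Lh\subset L+t^rM$. This holds for all large $r$, so $\Lh\subset L$ by Krull's intersection theorem.
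\end{proof}

\subsection{Comparison with the Kashiwara embeddings}
In the next two proofs, $X,Y,\dot s,T$ are as in Lemma \ref{sl2}, and a prime marks the objects obtained after applying $\Etil_p$. Since $\nu'_N=\nu_N-\alpha_p$, we have $L'_0=TL_0$ in both cases.

\begin{prop}\label{recJ}
If $J\in\clA(\Pi)$ and $\vep:=\vep_p(J)>0$, then $\Lh(\Etil_pJ)=\la t^{\vep-1}e_p\ra\Lh(J)$.
\end{prop}

\begin{proof}
We go through the three ranges of Lemma \ref{shape}. For $j\le j_-$ we have $\frn(\Fb'_j)=\Ad(T)\frn(\Fb_j)$, so $\Lh'_{j_-}=T\Lh_{j_-}$. The module $\Lh_0$ is killed by $e_p$, so by Lemmas \ref{shape} (1) and \ref{commute} every $\Lh_j$ is stable under $tX$. Moreover, $\Lh_{j_-}$ is stable under $t\inv Y\in\frn(\Fb_{j_-})$. Lemma \ref{sl2} (2) gives
$$
\Lh'_{j_-}=\dot s\Lh_{j_-}.
$$

For $j_-<j\le j_+$, let $\frm_j$ be the subalgebra of $\frn(\Fb_j)$ obtained by omitting the summand of $\alpha_p$. As $s_p$ permutes $\Phi^+\setminus\{\alpha_p\}$, Lemma \ref{shape} gives
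$$
\frn(\Fb_j)=\frm_j\oplus\clO Y,\qquad
\frn(\Fb'_j)=\Ad(\dot s)\frm_j\oplus\begin{cases}\clO\,tY&\text{if }j<j_+,\\ \clO Y&\text{if }j=j_+.\end{cases}
$$
In this range $Y\in\frn(\Fb_{j-1})$ and $tY\in\frn(\Fb'_{j-1})$. So $\Lh_{j-1}$ is stable under $Y$, and $\Lh'_{j-1}$ under $tY$. By the Poincar\'e-Birkhoff-Witt theorem, $\Lh_j=\la\frm_j\ra\Lh_{j-1}$, and for $j<j_+$ also $\Lh'_j=\la\Ad(\dot s)\frm_j\ra\Lh'_{j-1}$. Thus $\Lh'_j=\dot s\Lh_j$ for $j_-\le j<j_+$, and by Lemma \ref{sl2} (3),
$$
\Lh'_{j_+}=\la Y\ra\la\Ad(\dot s)\frm_{j_+}\ra\,\dot s\Lh_{j_+-1}=\la Y\ra\dot s\Lh_{j_+}=\la X\ra\Lh_{j_+}.
$$

For $j>j_+$ we have $\Fb'_j=\Fb_j$, and $\la X\ra$ commutes with $\la\frn(\Fb_j)\ra$ by Lemmas \ref{shape} (1) and \ref{commute}. Hence $\Lh'_u=\la X\ra\Lh_u$.
\end{proof}

\begin{prop}\label{recK}
Let $b\in\clB(\lm)$ and $\vep:=\vep_p(b)$. Then $L(C_\bfi(b))$ is stable under $t^\vep e_p$. If $\vep>0$, then $L(C_\bfi(\Etil_pb))=\la t^{\vep-1}e_p\ra L(C_\bfi(b))$.
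\end{prop}

\begin{proof}
We have $\sigma_r\le\vep$ whenever $i_r=p$. So every $L_r$ is stable under $tX=t^\vep e_p$, by Lemma \ref{commute}. Suppose that $\vep>0$, and let $k$ be as in Proposition \ref{NZ}. For $r<k$ we have $\sigma'_r=\sigma_r-(\alpha_p,\alpha_{i_r}^\vee)$, so $L'_{k-1}=TL_{k-1}$. Next, $\sigma'_k=\vep-1$ and $L_k=\la t\inv Y\ra L_{k-1}$. Since $\Ad(T)(t\inv Y)=tY$, Lemma \ref{sl2} gives
$$
L'_k=\la Y\ra TL_{k-1}=\la Y\ra TL_k=\la Y\ra\dot sL_k=\la X\ra L_k.
$$
For $r>k$ we have $\sigma'_r=\sigma_r$, and $\sigma_r\le\vep-1$ if $i_r=p$. Lemma \ref{commute} now gives $L'_N=\la X\ra L_N$.
\end{proof}

\begin{theo}\label{same}
Let $J\in\clA(\Pi)$ correspond to $b\in\clB(\lm)$. For every $\om\in P_+^\vee$ and every reduced word $\bfi$, we have $L(C(J))=L(C_\bfi(b))$. This module is stable under $f_q$ for all $q\in I$.
\end{theo}

\begin{proof}
We begin with the lowest weight element. Let $J=\{j\mid l_j=0\}$. The Weyl chambers met by $\Pi$ form a gallery from the dominant to the antidominant chamber that crosses each wall once. So there is a reduced word $(i'_1,\ldots,i'_N)$ with $\beta_{j_k}=s_{i'_1}\cdots s_{i'_{k-1}}\alpha_{i'_k}$. Then $w_k=s_{i'_k}\cdots s_{i'_1}$, so $J$ is admissible and all $\gamma_k$ are simple. As $m_k=(\lm,\delta_k^\vee)$, we have $m_k\gamma_k=w_{k-1}\lm-w_k\lm$, and $\wt(J)=w_\circ\lm$. Thus $J$ corresponds to the lowest weight element $b$, for which $\vep_p(b)=-(w_\circ\lm,\alpha_p^\vee)$.

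Let $C$ be $C(J)$ or $C_\bfi(b)$. Theorem \ref{WY} and Proposition \ref{NZ} give $\sigma_k\le-(w_\circ\lm,\gamma_k^\vee)$ for all $k$. Multiply by $\hgt(\delta_k)>0$ and sum over $k$. By Lemma \ref{chain} (2), both sides become $2\hgt(\lm)$, so all these inequalities are equalities. The monomials $f_{\gamma_N}^{a_N}\cdots f_{\gamma_1}^{a_1}v_\om$ span $V(\om)$, because the $\gamma_k$ are the simple roots of a reduced word. Hence, in both cases,
$$
L(C)=\bigoplus_\xi t^{(\lm,\om)-(w_\circ\lm,\xi)}\clO\otimes V(\om)_\xi.
$$
This is stable under $f_q$, since $(w_\circ\lm,\alpha_q^\vee)\le0$.

Every element of $\clB(\lm)$ is reached from the lowest one by operators $\Etil_p$. By Propositions \ref{folds}, \ref{recJ} and \ref{recK}, each application of $\Etil_p$ changes both modules by the same operation $\la t^{\vep-1}e_p\ra$. Since $\vep-1\ge0$, Lemma \ref{commute} shows that this operation preserves stability under $f_q$.
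\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
Write $L(b)$ for the module in Theorem \ref{same}, and $D_\xi(b):=D_\xi(J)$. We compute these numbers by \eqref{LD}. Let $\xi\in W\om$ and $p\in I$ satisfy $(\alpha_p,\xi)\le0$.

For $a>0$, the vector $\xi-a\alpha_p^\vee$ is longer than $\xi$, so it is not a weight of $V(\om)$. Hence the operation $\la t^{\vep-1}e_p\ra$ does not change the $\xi$-weight space of a graded module, and Proposition \ref{recK} gives $D_\xi(b)=D_\xi(\Etil_p^{\max}b)$. The module $L(\Etil_p^{\max}b)$ is stable under $e_p$ by Proposition \ref{recK}, and under $f_p$ by Theorem \ref{same}. It is therefore stable under $n_{\alpha_p}(1)^{\pm1}$, and we get
$$
D_\xi(b)=D_{s_p\xi}(\Etil_p^{\max}b).
$$

Since $s_{i_1}\cdots s_{i_k}$ is reduced, $(\alpha_{i_r},s_{i_r}\cdots s_{i_k}\om)\le0$ for $r\le k$. Applying the last identity $k$ times yields $D_{s_{i_1}\cdots s_{i_k}\om}(b)=D_\om(b')$, where $b'=\Etil_{i_k}^{\max}\cdots\Etil_{i_1}^{\max}b$. The only trail to $\om$ is the constant one, so $D_\om(b')=(\lm-\wt(b'),\om)$. This is the first formula. For the second, take $\om=\varpi_{i_k}^\vee$ and subtract the formula for $k$ from that for $k-1$.\qed

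\subsection{Proof of Theorem \ref{main} (2) and (3)}\label{secinverse}
Let $c_1,\ldots,c_N$ now be indeterminates. Put $\clK'=\C(c_1,\ldots,c_N)((t))$, with valuation ring $\clO'$. Degrees and lifts are defined over $\clK'$ as in Subsection \ref{seclattice}. For a weighted chain $C$, put $z_k:=c_kt^{-\sigma_k}$ and $g_k:=g_k(z)$, and let $g_C:=g_N\in U^-(\clK')$. By Lemma \ref{jacobian}, no nonzero regular function on $U^-$ vanishes at $g_C$. So every rational function on $U^-$ can be evaluated at $g_C$.

For $g$ in a dense open subset of $U^-$, there is a unique $\eta(g)\in U^+$ with $g\in B^+w_\circ\eta(g)$, and $\eta$ is a rational map. Let $n_0\in T^\vee(\clK')$ act on vectors of weight $\xi$ by $t^{(\nu_N,\xi)}$; it lifts $R_0$. Define
$$
\eta_C:=n_0\inv\eta(g_C)n_0,\qquad K_\xi(C):=-\val[\eta_C\inv v_\xi]_\om\quad(\om\in P_+^\vee,\ \xi\in W\om).
$$

\begin{lem}\label{sameK}
If $J\in\clA(\Pi)$ corresponds to $b$, then $K_\xi(C(J))=K_\xi(C_\bfi(b))$ for all $\xi$ and $\bfi$.
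\end{lem}

\begin{proof}
Every nonzero regular function $\phi$ on $U^-$ has the form $g\mapsto\zeta(gv_\om)$, for some sufficiently dominant $\om$ and some $\zeta\in V(\om)^*$. Expand $\phi(g_C)$ in monomials of the $c_k$. Distinct monomials cannot cancel, so $\val\phi(g_C)$ is the minimum of $-\sum_ka_k\sigma_k$ over the tuples with $\zeta(f_{\gamma_N}^{a_N}\cdots f_{\gamma_1}^{a_1}v_\om)\ne0$. That is,
$$
\zeta(L(C))=t^{(\nu_N,\om)+\val\phi(g_C)}\clO.
$$
The two weighted chains have the same $\nu_N$, and the same $L(C)$ by Theorem \ref{same}. So they give the same value $\val\phi(g_C)$ for every regular function $\phi$, hence for every rational function. Apply this to the matrix coefficients of $\eta(g)\inv$.
\end{proof}

We denote the common value by $K_\xi(b)$. To compute it, put $n_k:=n_{\gamma_k}(z_k)n_{k-1}$, which lifts $R_k$ by Lemma \ref{chain} (1). Put also
$$
\mathsf x_k:=n_{k-1}\inv\exp(z_k\inv e_{\gamma_k})n_{k-1},\qquad
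\mathsf y_k:=n_{k-1}\inv\exp(-z_kf_{\gamma_k})n_{k-1}.
$$
Comparing degrees by Lemma \ref{chain} (1), we find
\begin{equation}\label{xy}
\mathsf x_k=\exp(z'_ke_{\delta_k}),\qquad\mathsf y_k=\exp(z''_kf_{\delta_k}),\qquad\val z'_k=-m_k,\quad\val z''_k=m_k.
\end{equation}

\begin{lem}\label{factor}
Let $Q_0^-\subset\cdots\subset Q_N^-$ be subgroups of $B^-(\clK')$, and $Q_0^+\supset\cdots\supset Q_N^+$ subgroups of $U^+(\clK')$. Suppose that each $Q_k:=Q_k^-Q_k^+$ is a group, and that $\mathsf x_k\in Q_{k-1}^+$ and $\mathsf y_k\in Q_k^-$ for all $k\ge1$. Then for each $k$ there is $\iota_k\in Q_k$ such that
$$
K_\xi(C)=(\nu_k,\om)-\val[\iota_kv_\xi]_{w_k\inv\om}\qquad(\xi\in W\om).
$$
\end{lem}

\begin{proof}
Put $q_k:=n_k\inv g_kn_0$. Since $n_\gamma(z)\inv\exp(zf_\gamma)=\exp(-zf_\gamma)\exp(z\inv e_\gamma)$, we have $q_0=1$ and $q_k=\mathsf y_k\mathsf x_kq_{k-1}$. We construct factorizations $q_k=q_k^-q_k^+$ with $q_k^-\in Q_k^-$ and $q_k^+\in U^+(\clK')$, starting from $q_0^\pm=1$. The element $\mathsf x_kq_{k-1}^-$ lies in $Q_{k-1}$, so it equals $h^-h^+$ with $h^\pm\in Q_{k-1}^\pm$. Take $q_k^-:=\mathsf y_kh^-$ and $q_k^+:=h^+q_{k-1}^+$.

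As $n_N$ represents $w_\circ$, the equality $g_C=n_Nq_N^-q_N^+n_0\inv$ shows that $\eta_C=q_N^+$. By construction $q_N^+\in Q_k^+q_k^+\subset Q_kq_k$. So, for some $\iota_k\in Q_k$,
$$
\eta_C\inv=q_k\inv\iota_k=(n_0\inv g_k\inv n_0)(n_0\inv n_k)\,\iota_k.
$$
The first factor lies in $U^-(\clK')$, so it does not change components of weight $\om$. The second lifts $x\mapsto w_kx+\nu_k$, so it carries the weight $w_k\inv\om$ to $\om$ and lowers the valuation of that component by $(\nu_k,\om)$. This gives the formula.
\end{proof}

We apply the lemma twice. First, let $C=C_\bfi(b)$. Then
$$
w_k\inv\Phi^+=\{-\delta_1,\ldots,-\delta_k,\delta_{k+1},\ldots,\delta_N\}.
$$
So the groups $Q_k=w_k\inv U^+(\clK')w_k$ and $Q_k^\pm=Q_k\cap U^\pm(\clK')$ satisfy the hypotheses. Since $Q_k$ fixes $v_{w_k\inv\om}$, we get $K_{w_k\inv\om}(b)=(\nu_k,\om)$. As $\bfi$ is arbitrary,
\begin{equation}\label{Kkappa}
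K_{w\inv\om}(b)=(\kappa_w(b),\om)\qquad(w\in W,\ \om\in P_+^\vee).
\end{equation}

Second, let $C=C(J)$. For each $k$, choose any $j$ with $k(j)=k$ and any point $x_k\in A_j+\lm$. Let $Q_k^+$ be generated by the elements $\exp(ze_\alpha)$ with $\alpha\in\Phi^+$ and $\deg_{x_k}(ze_\alpha)>0$. Let $Q_k^-$ be generated by $T^\vee(\clO')$ and the elements $\exp(zf_\alpha)$ with $\alpha\in\Phi^+$ and $\deg_{x_k}(zf_\alpha)>0$. By the Iwahori factorization, $Q_k=Q_k^-Q_k^+$ is a group, namely the Iwahori subgroup of $A_j+\lm$. The inclusions required in Lemma \ref{factor} hold because $\Pi$ crosses hyperplanes only from above. The conditions on $\mathsf x_k$ and $\mathsf y_k$ follow from \eqref{xy} and the inequalities $(x_{k-1},\delta_k^\vee)>m_k>(x_k,\delta_k^\vee)$.

Every $\iota\in Q_k$ preserves $\deg_{x_k}$ and satisfies $\iota v_\xi=cv_\xi+v'$, with $c$ a unit of $\clO'$ and $\deg_{x_k}(v')>(x_k,\xi)$. Indeed, these properties hold for the generators and are preserved by products. Therefore $\val[\iota_kv_\xi]_{w_k\inv\om}$ is $0$ if $\xi=w_k\inv\om$, and exceeds $(x_k,\xi)-(w_kx_k,\om)$ otherwise. Lemma \ref{factor} now gives
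$$
(x_k,\xi)+K_\xi(b)\le(w_kx_k+\nu_k,\om),
$$
with equality exactly when $\xi=w_k\inv\om$. By \eqref{Kkappa}, the case of equality says that $(\kappa_{w_k}(b),\om)=(\nu_k,\om)$ for all $\om$, which is (2). Taking $\xi=w\inv\om$ gives the inequality in (3). The last assertion of (3) is the case $\om=\rho^\vee$, whose stabilizer in $W$ is trivial.\qed

\section{Type $A$}
In this section $\Phi$ is of type $A_{n-1}$, and $[p,q]$ denotes $\{p,p+1,\ldots,q\}$, which is empty if $p>q$.

\subsection{From admissible subsets to patterns}
We identify the weights of $V(\varpi_i^\vee)=\bigwedge^i\C^n$ with the $i$-element subsets of $[1,n]$. Write $\gamma_k=\eps_{p_k}-\eps_{q_k}$. A trail is then a sequence of subsets $S_0=[1,i],S_1,\ldots,S_N$ in which the $k$-th step is of one of two kinds:
\begin{itemize}
\item A \emph{move}, allowed when $p_k\in S_{k-1}$ and $q_k\notin S_{k-1}$, replaces $p_k$ by $q_k$. It costs $0$.
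\item A \emph{stay} leaves the set unchanged. It costs $m_k$ if the set contains $p_k$ but not $q_k$, costs $-m_k$ if it contains $q_k$ but not $p_k$, and costs $0$ otherwise.
\end{itemize}
The number $D_S(J)$ is the least total cost of reaching $S$. We put $D_\emptyset(J)=D_{[1,n]}(J)=0$.

\begin{theo}\label{typeA}
For every $\Pi\in\APt(\lm)$, the crystal isomorphism $\clA(\Pi)\to\GT(\lm)$ sends $J$ to the pattern
$$
a_{i,j}=\lm_i-D_{[n-j+1,\,n-j+i]}(J)+D_{[n-j+2,\,n-j+i]}(J)\qquad(1\le i\le j\le n).
$$
\end{theo}

\begin{proof}
Let $(a_{i,j})$ be the pattern corresponding to $J$, and let $1\le l\le n$. The first $\binom l2$ letters of $\bfi_A$ form a reduced expression of the longest permutation of $[1,l]$, which sends $[1,i]$ to $[l-i+1,l]$ for $i\le l$. The corresponding operators $\Etil^{\max}$ turn the subtableau of entries $\le l$ into the highest weight tableau of the same shape. Afterwards each letter $r\le l$ occurs $a_{r,r+n-l}$ times. So Theorem \ref{main} (1) gives
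\begin{equation}\label{partial}
\sum_{r=1}^i(\lm_r-a_{r,r+n-l})=D_{[l-i+1,\,l]}(J)\qquad(0\le i\le l),
\end{equation}
the cases $i=0$ and $i=n$ being trivial. Subtract the identity for $i-1$ from that for $i$, and put $l=n-j+i$.
\end{proof}

\begin{ex}\label{table}
For the path of Example \ref{running}, the theorem reads $a_{1,2}=2-D_{\{2\}}$, $a_{2,3}=1-D_{\{1,2\}}+D_{\{2\}}$ and $a_{1,3}=2-D_{\{1\}}$. The eight admissible subsets give:
$$
\begin{array}{c|c|c|c}
J&(\gamma_1,\gamma_2,\gamma_3)&(m_1,m_2,m_3)&(a_{1,2},a_{2,3},a_{1,3})\\ \hline
\{5,6,7\}&(\alpha_1,\alpha_2,\alpha_1)&(0,0,0)&(2,1,2)\\
\{1,6,7\}&(\alpha_1,\alpha_2,\alpha_1)&(1,0,0)&(2,1,1)\\
\{1,4,7\}&(\alpha_1,\alpha_2,\alpha_1)&(1,1,0)&(1,1,1)\\
\{1,2,7\}&(\alpha_1,\alpha_2,\alpha_1)&(1,2,0)&(1,0,1)\\
\{1,2,3\}&(\alpha_1,\alpha_2,\alpha_1)&(1,2,1)&(1,0,0)\\
\{3,4,5\}&(\alpha_2,\alpha_1,\alpha_2)&(1,1,0)&(2,0,1)\\
\{1,3,5\}&(\alpha_1,\theta,\alpha_2)&(1,1,0)&(2,0,0)\\
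\{3,5,7\}&(\alpha_2,\theta,\alpha_1)&(1,0,0)&(2,0,2)
\end{array}
$$
In the first five rows, $D_{\{2\}}=\min(m_1,m_2-m_3)$. Rows two to four show that $a_{1,2}$ is not an affine function of the multiplicities on this chain.
\end{ex}

\subsection{Almost $\bfi_A$-decreasing subsets}
Consider the reduced word
$$
\bfi_0:=(n-1,\ldots,1;\ n-1,\ldots,2;\ \ldots;\ n-1),
$$
whose block $h$, for $0\le h\le n-2$, is $(n-1,\ldots,h+1)$. Let $i<j$, and let $k$ be the position of the letter $n-j+i$ in block $n-j$. For the chain attached to $\bfi_0$, we have in one-line notation
\begin{equation}\label{oneline}
w_k\inv=(n,\ldots,j+1,\ 1,\ldots,i-1,\ j,\ i,\ldots,j-1),\qquad\delta_k=\eps_i-\eps_j.
\end{equation}
Thus $\delta_1,\ldots,\delta_N$ lists the roots $\eps_i-\eps_j$ by decreasing $j$, and for fixed $j$ by decreasing $i$.

In \cite[Definition 4.2.1]{WY21}, $J\in\clA(\Pi)$ is called \emph{almost $\bfi_A$-decreasing} if $\beta_{j_1},\ldots,\beta_{j_N}$ is a list of $\Phi^+$ in which any two non-orthogonal roots appear in the order just described. The multiplicity $m_k$ with $\beta_{j_k}=\eps_i-\eps_j$ is then denoted by $N_{i,j}$, and $N_{i,i}:=0$.

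\begin{cor}\label{recover}
Let $\Pi\in\APt(\lm)$, and let $J\in\clA(\Pi)$ be almost $\bfi_A$-decreasing. Then the pattern of $J$ is $a_{i,j}=\lm_i-N_{i,j}$.
\end{cor}

\begin{proof}
The list $(\beta_{j_k})$ can be sorted into the order above by exchanging adjacent orthogonal roots. Such an exchange swaps two adjacent pairs $(\gamma_k,m_k)$ with orthogonal $\gamma_k$, and does not change any $D_S$. So we may assume that $(\gamma_k)$ is given by $\bfi_0$, with the letter $c$ of block $h$ carrying the multiplicity $N_{c-h,n-h}$.

Consider a trail from $[1,i]$ to $[l-i+1,l]$. Moves preserve the order of the elements, so each element moves $l-i$ times, and it moves at most once per block. The smallest element can move in block $h$ only if it equals $h+1$, that is, only if it has moved in every earlier block. So it moves in the blocks $h<l-i$, which forces all other elements to move in these blocks too. Hence the trail is unique. The blocks $h<l-i$ cost nothing. In the remaining blocks the set is $[l-i+1,l]$ and all letters exceed $l-i$, so only the letter $l$ contributes. The total cost is $\sum_{r=1}^iN_{r,r+n-l}$, and \eqref{partial} gives the result.
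\end{proof}

Since Yang-Baxter moves are crystal isomorphisms, this contains \cite[Theorem 4.2.2 (2), (3)]{WY21}. There it is also assumed that every subset met in computing the $\bfi_A$-string datum is almost $\bfi_A$-decreasing; the corollary shows that this assumption can be dropped.

\subsection{From patterns to admissible subsets}
For $p,q\notin S$, write $Sp=S\cup\{p\}$ and $Spq=S\cup\{p,q\}$.

\begin{theo}\label{typeAinverse}
Let $\bfa\in\GT(\lm)$. There is a unique family of integers $K_S$, $S\subset[1,n]$, satisfying
\begin{align}
K_{[1,i-1]\cup[j,n]}&=\sum_{r=0}^{n-j}(\lm_{i+r}-a_{i+r,j+r})&&(1\le i\le j\le n+1),\label{initial}\\
K_{Sq}+K_{Spr}&=\max(K_{Sp}+K_{Sqr},\ K_{Sr}+K_{Spq})&&(p<q<r\text{ not in }S).\label{plucker}
\end{align}
Let $\Pi\in\APt(\lm)$. For $x=(x_1,\ldots,x_n)\in A_j+\lm$ and $1\le i<n$, a unique $i$-element subset $S_i(j)$ maximizes $K_S+\sum_{s\in S}x_s$, and it does not depend on $x$. The admissible subset corresponding to $\bfa$ is
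$$
J=\{j\mid S_i(j-1)\ne S_i(j)\text{ for some }i\}.
$$
\end{theo}

\begin{proof}
Let $b\in\clB(\lm)$ correspond to $\bfa$. Take $K_S:=K_S(b)$, with $K_\emptyset=K_{[1,n]}=0$. By \eqref{Kkappa} and Theorem \ref{main} (3), the maximizer is unique and equals $w_{k(j)}\inv[1,i]$, which gives the formula for $J$. It remains to characterize this family.

By \cite[Section 4.3]{WY21}, there is a path all of whose admissible subsets are almost $\bfi_A$-decreasing. Apply Theorem \ref{main} (2) and Corollary \ref{recover} to the subset corresponding to $b$. Its roots $\gamma_k$ are given by $\bfi_0$ up to exchanges of commuting letters, and such exchanges only permute string coordinates. So in $C_{\bfi_0}(b)$ the multiplicity at $\delta_k=\eps_i-\eps_j$ is $\lm_i-a_{i,j}$. Now \eqref{Kkappa} and \eqref{oneline} give \eqref{initial} for $i<j\le n$. In the other cases both sides are $0$.

To prove \eqref{plucker}, put $i=|S|+1$, and choose a permutation whose one-line notation begins with the elements of $S$ followed by $p,q,r$. Take a reduced word that begins with a reduced expression of this permutation followed by $(i,i+1,i)$. By \eqref{Kkappa}, the coordinates of $b^*$ at these three letters are
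$$
y_1=K_{Sq}-K_{Sp},\qquad y_2=K_{Sqr}-K_{Spq},\qquad y_3=K_{Sr}-K_{Sq}.
$$
After the braid move to $(i+1,i,i+1)$, the first of them becomes $K_{Spr}-K_{Spq}$. By the transition rule for string data \cite[Section 2]{Li98}, it also equals $\max(y_3,y_2-y_1)$. This is \eqref{plucker}.

Finally, every subset has the form $s_{i_1}\cdots s_{i_k}[1,i]$ for some reduced word, and every reduced word is reached from $\bfi_0$ by braid moves. The subsets arising from $\bfi_0$ are those in \eqref{initial}. Each braid move brings in at most one new subset, whose value is determined by \eqref{plucker}. This proves uniqueness.
\end{proof}

\begin{ex}
Take $\lm=(2,1,0)$ and $(a_{1,2},a_{2,3},a_{1,3})=(2,0,1)$. Then $K_{\{3\}}=K_{\{1,3\}}=K_{\{2,3\}}=1$, and the other $K_S$ vanish. The path of Example \ref{running}, translated by $\lm$, crosses
$$
H_{\alpha_1,1},\ H_{\theta,2},\ H_{\alpha_2,1},\ H_{\theta,1},\ H_{\alpha_1,0},\ H_{\theta,0},\ H_{\alpha_2,0}.
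$$
The set $S_1$ changes from $\{1\}$ to $\{3\}$ at step $4$. The set $S_2$ changes from $\{1,2\}$ to $\{1,3\}$ at step $3$, and to $\{2,3\}$ at step $5$. So $J=\{3,4,5\}$, in agreement with Example \ref{table}.
\end{ex}

\begin{rem}
The link between Kashiwara embeddings and Gelfand-Tsetlin patterns that appears in the proof is known; see \cite{H26} for a recent account. Up to sign, \eqref{plucker} is the positive tropical incidence Pl\"ucker relation. Its solutions are known to subdivide the permutohedron into Bruhat interval polytopes \cite{JLLO23}, \cite{BEW24}. In these terms, Theorem \ref{typeAinverse} says that an alcove path is folded exactly where its translate by $\lm$ crosses a wall of the dual subdivision.
\end{rem}

\end{document}
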